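\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ric}{Ric}
\newcommand{\del}{\partial}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\bfm}{\mathbf m}
\newcommand{\Lk}{L^{\otimes k}}

\begin{document}

\title[Spectral densities of Landau levels]{The spectral density functions of all Landau levels on an almost K\"ahler manifold}
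\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\tableofcontents

\section{Introduction}

Consider a compact connected symplectic manifold $(X,\omega)$ of dimension $2n$, with a compatible almost complex structure $J$ and the metric $g=\omega(\cdot,J\cdot)$. Suppose that $L\to X$ is a hermitian line bundle with a connection of curvature $-i\omega$. Let $\Delta_k$ be the Bochner Laplacian on $\Lk$, and set
\[
\cD_k=\Delta_k-nk .
\]
For large $k$ the low spectrum of $\cD_k$ gathers in clusters, the \emph{Landau levels}, near the points $2mk$, $m=0,1,2,\dots$.

Write $\pair{\cdot}_X$ for the mean value over $X$ and $\nabla$ for the Levi-Civita connection. Put $|\nabla J|^2=\sum|(\nabla_{u_a}J)u_b|^2$, where $(u_a)$ is an orthonormal frame. The lowest cluster is described by the following result.

\begin{theorem}\label{known}\cite{GU,MM08}
The eigenvalues $\lambda_1,\dots,\lambda_{n_k}$ of $\cD_k$ below $k$ stay bounded as $k\to\infty$, and for continuous $f$,
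\[
\frac1{n_k}\sum_j f(\lambda_j)\longrightarrow\pair{f\circ q}_X,\qquad q=\frac1{24}|\nabla J|^2 .
\]
\end{theorem}

Guillemin and Uribe \cite{GU} proved that a spectral density function $q$ exists. Borthwick and Uribe \cite{BU02} found that it is a multiple of $|\nabla J|^2$, and so vanishes only in the K\"ahler case. The constant they give, $-\frac5{24}$, cannot be correct, because $\cD_k\ge0$ by \eqref{DH} below. The value $\frac1{24}$ is due to Ma and Marinescu \cite{MM08}. Kordyukov \cite{Ko20} has since treated more general metrics.

The higher clusters were located by Faure and Tsujii \cite{FT}; see also \cite{Fa}. Charles \cite{Ch1,Ch2} computed their dimensions and, using ladder operators, identified the $m$-th level with a quantization of $X$ twisted by
\[
E_m=\operatorname{Sym}^mT^{1,0}X .
\]
Toeplitz operators on these levels are studied in \cite{Ch1,Ko22}. In these works $m$ is fixed, and the distribution of the eigenvalues inside a cluster is not computed. To our knowledge it has been found only for special geometries, such as surfaces of constant curvature \cite{IL}.

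In this paper we compute the spectral density of every level. We also replace the weak limit by an estimate for each eigenvalue, which has an optimal remainder and is uniform in $m$ up to a constant multiple of $k$.

For a unit tangent vector $u$ define a modified holomorphic sectional curvature,
\begin{equation}\label{Kdef}
K(u)=\sec(u,Ju)-\tfrac13|(\nabla_uJ)u|^2 .
\end{equation}
Let $(e_i)$ be a unitary frame of $T^{1,0}X$; repeated indices are always summed. If $u=(v+\bar v)/\sqrt2$ and $v=v^ie_i$, then $K(u)=K_{i\bar jp\bar q}v^i\bar v^jv^p\bar v^q$ for a unique tensor symmetric in $(i,p)$ and in $(j,q)$. Regard a fiber of $E_m$ as the homogeneous polynomials of degree $m$ in the variables $z_i=e_i$, with $\norm{z^\alpha}^2=\alpha!$, and let $\del_i=\del/\del z_i$. The \emph{$m$-th spectral density} is the hermitian endomorphism of $E_m$ given by
\begin{equation}\label{qdef}
q_m=K_{i\bar jp\bar q}\,z_j\del_i\del_p\,z_q+\frac1{24}|\nabla J|^2 .
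\end{equation}
Thus $q_0=q$. On a K\"ahler manifold $q_1=2\Ric$, and on a surface $q_m$ is $m(m+1)$ times the Gauss curvature.

Give $E_m$ the Chern connection. Let $\cH_{m,k}$ be the span of the eigensections of $\dbar^*\dbar$ on $\Lk\otimes E_m$ with eigenvalue at most $k/2$, and $\Pi$ the orthogonal projection onto it. Its dimension $n_{m,k}$ is a Riemann-Roch number (Lemma \ref{gap}). Denote by $\mu_{m,j}$, $1\le j\le n_{m,k}$, the eigenvalues of the Toeplitz operator $\Pi q_m\Pi$ on $\cH_{m,k}$, and by $\tr$ the trace on $E_m$ divided by the rank.

\begin{theorem}\label{main}
There are $\varepsilon,C>0$ such that the following holds for large $k$. Arrange the numbers $2mk+\mu_{m,j}$, $m\le2\varepsilon k$, in increasing order, and let $\lambda_{m,j}$ be the eigenvalue of $\cD_k$ having the same rank as $2mk+\mu_{m,j}$. Then for all $0\le m\le\varepsilon k$ and all $j$,
\begin{equation}\label{eig}
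|\lambda_{m,j}-2mk-\mu_{m,j}|\le C\,\frac{(m+1)^3}{k}.
\end{equation}
For $f\in C^\infty(\bbR)$, uniformly in the same range,
\begin{equation}\label{dens}
\frac1{n_{m,k}}\sum_j f\Bigl(\frac{\lambda_{m,j}-2mk}{(m+1)^2}\Bigr)
=\Bigl\langle\tr f\Bigl(\frac{q_m}{(m+1)^2}\Bigr)\Bigr\rangle_X+O\Bigl(\frac{m+1}k\Bigr).
\end{equation}
Neither exponent in \eqref{eig} can be improved in general.
\end{theorem}

For $m\le c\sqrt k$ with $c$ small, the $\lambda_{m,j}$ are simply the eigenvalues within distance $k$ of $2mk$. Higher levels may overlap. Once $m$ is comparable to $k$, the remainder has the same order as $q_m$, so the theorem covers the whole range in which \eqref{qdef} is a leading term. The high levels are governed by $K$ alone, as a function on the unit tangent bundle $SX$:

\begin{corollary}\label{high}
If $m\to\infty$ and $m/k\to0$, the left side of \eqref{dens} tends to $\pair{f\circ K}_{SX}$.
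\end{corollary}

The K\"ahler criterion of \cite{BU02} extends to every level. It involves the cohomological constant
\[
\kappa=\frac{4\pi}{n+1}\,\frac{c_1(X)\cdot[\omega]^{n-1}}{[\omega]^n}.
\]

\begin{corollary}\label{rigid}
Fix $m$. As $k\to\infty$, the mean of the numbers $\lambda_{m,j}-2mk$ tends to
\[
m(m+n)\kappa+\tfrac1{24}\pair{|\nabla J|^2}_X .
\]
All of these numbers tend uniformly to $m(m+n)\kappa$ if and only if $X$ is K\"ahler $(m=0)$, K\"ahler-Einstein $(m=1)$, or K\"ahler with constant holomorphic sectional curvature $(m\ge2)$.
\end{corollary}

On the classical side, Benedetti, Bimmermann and Sanjay \cite{BBS} found that a holomorphic sectional curvature corrected by a Nijenhuis term must be constant if the magnetic flow is Zoll at arbitrarily small energies.

The proof takes place on the unitary frame bundle, where the covariant derivatives nearly satisfy the canonical commutation relations. We correct them so that the relations hold to high order, and then read off $q_m$ from one commutator. This is a global form of the guiding center method \cite{Li}, whose local semiclassical versions are the normal forms of \cite{RV,Mo}. A rotation exchanging the corrected operators with $z_i,\del_i$ then gives an identification like that of \cite{Ch1}, uniformly for $m\le k^{1-\delta}$. For the remaining $m$, the error allowed in \eqref{eig} is much larger than the spacing of the levels, and it is enough to compare counting functions.

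\section{Preliminaries}

\subsection{Curvature}
Extend $g$ complex bilinearly and let $A_u=\frac12J\nabla_uJ$. The Chern connection $\nabla-A$ preserves $g$ and $J$. Since $d\omega=0$, the tensor $g(A_uv,w)$ has type $(3,0)+(0,3)$ and vanishing cyclic sum (see \cite{AD}). So the components $T_{ijl}=g(A_{\bar e_l}\bar e_i,\bar e_j)$ satisfy
\begin{equation}\label{Tsym}
T_{ijl}=-T_{jil},\qquad T_{ijl}+T_{jli}+T_{lij}=0,\qquad|\nabla J|^2=8|T|^2,
\end{equation}
where $|T|^2=\sum|T_{ijl}|^2$. The torsion of the Chern connection takes $(\bar e_i,\bar e_j)$ to $T_{ijl}e_l$ and has no $(1,1)$ part. Put $S_{ijl}=\frac12(T_{ijl}+T_{ilj})$. By \eqref{Tsym},
\begin{equation}\label{Ssym}
S_{ijl}-S_{jil}=\tfrac32T_{ijl},\qquad|S|^2=\tfrac34|T|^2 .
\end{equation}
Let $R$ be the Chern curvature and $R_{i\bar jp\bar q}=g(R(e_i,\bar e_j)e_p,\bar e_q)$.

\begin{lemma}\label{curv}
$K_{i\bar jp\bar q}$ is the symmetrization of $R_{i\bar jp\bar q}+\frac13\bar T_{rip}T_{rjq}$. Moreover $\pair{K}_{SX}=\kappa$, and
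\begin{equation}\label{ricci}
R_{j\bar ip\bar j}-\tfrac23T_{ijl}\bar S_{jlp}=K_{j\bar ip\bar j}.
\end{equation}
\end{lemma}

\begin{proof}
The part of the Riemannian curvature that commutes with $J$ is $R(u,v)+[A_u,A_v]$. Hence for $u=(e_1+\bar e_1)/\sqrt2$,
\[
\sec(u,Ju)=R_{1\bar11\bar1}+\sum_r|T_{r11}|^2,\qquad|(\nabla_uJ)u|^2=2\sum_r|T_{r11}|^2 .
\]
This proves the first statement.

The first Bianchi identity with torsion \cite{KN}, applied to $e_i,\bar e_j,\bar e_q$, reads $R_{i\bar jp\bar q}-R_{i\bar qp\bar j}=\bar T_{rip}T_{qjr}$. By \eqref{Tsym}, $R_{i\bar jp\bar q}-\bar T_{rip}T_{rjq}$ is therefore symmetric in $(j,q)$, and by conjugation also in $(i,p)$. Thus
\[
R_{i\bar jp\bar q}=K_{i\bar jp\bar q}+\bar T_{rip}T_{rjq}-\tfrac43\bar S_{rip}S_{rjq}.
\]
With \eqref{Ssym} this gives $K_{i\bar ip\bar p}=R_{i\bar ip\bar p}$, whose mean over $X$ is $2\pi n\,c_1\cdot[\omega]^{n-1}/[\omega]^n$ by Chern-Weil theory. The mean of $K$ over a unit sphere is $\frac2{n(n+1)}K_{i\bar ip\bar p}$, so $\pair K_{SX}=\kappa$.

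Finally, the two sides of \eqref{ricci} differ by $\bar T_{rjp}T_{rij}-\frac23\bar S_{rjp}T_{rji}$. Skew-symmetrizing in $(r,j)$ shows that each of these two terms equals $\frac12\bar T_{rjp}T_{rji}$.
\end{proof}

\subsection{The frame bundle}
Let $F\to X$ be the bundle of unitary frames, and let $Z_i,\bar Z_i$ be the horizontal lifts of $e_i,\bar e_i$ for the Chern connection. These are global vector fields on $F$. They are divergence free because the torsion has no trace. On sections of $\Lk$ over $F$ define
\[
h=k^{-1/2},\qquad a_i=h\nabla_{\bar Z_i},\qquad a_i^*=-h\nabla_{Z_i},\qquad H=a_i^*a_i .
\]
Let $-\rho_{qp}$ be the vertical vector field of the matrix unit taking $e_p$ to $e_q$, and set
\[
\sigma_{qp}=h^2\rho_{qp},\qquad\Theta_{ij}=R_{j\bar ip\bar q}\sigma_{qp},\qquad\Theta'_{ij}=R_{\bar i\bar jp\bar q}\sigma_{qp}.
\]
The structure equations of $F$ become
\begin{equation}\label{comm}
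\begin{aligned}
{}[a_i,a_j^*]&=\delta_{ij}+\Theta_{ij},&\qquad[a_i,a_j]&=hT_{ijl}a_l^*+\Theta'_{ij},\\
[\sigma_{qp},a_i]&=h^2\delta_{qi}a_p,&[\sigma_{qp},a_i^*]&=-h^2\delta_{pi}a_q^* .
\end{aligned}
\end{equation}

We let these operators act on $L^2(F,\Lk)\otimes\bbC[z]$, and write $\bfm=z_i\del_i$. The diagonal action of $U(n)$ is generated by $\rho_{qp}-z_q\del_p$. Its invariant vectors with $\bfm=m$ are the sections of $\Lk\otimes E_m$, and on these $H=h^2\dbar^*\dbar$. So we may extend $\Pi$ to the whole space as $\Pi=1_{[0,1/2]}(H)$. For $m=0$ we have $\Delta_k=k(a_i^*a_i+a_ia_i^*)$, that is,
\begin{equation}\label{DH}
\cD_k=2kH\quad\text{on }L^2(X,\Lk).
\end{equation}

The next lemma is the argument of \cite{BU96,MM02}, with the dependence on $m$ recorded.

\begin{lemma}\label{gap}
If $\varepsilon$ is small, $k$ is large and $m\le2\varepsilon k$, then $H$ has no spectrum in $(\frac14,\frac34)$ on $\Lk\otimes E_m$, and
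\[
n_{m,k}=\int_Xe^{k\omega/2\pi}\operatorname{ch}(E_m)\operatorname{Td}(X).
\]
\end{lemma}

\begin{proof}
Let $\epsilon_i$ be exterior multiplication by the covector dual to $\bar e_i$. On $(0,*)$-forms with values in $\Lk\otimes E_m$, the operator $D=\epsilon_ia_i+\epsilon_i^*a_i^*$ is of Dirac type, and its index is the stated integral. By \eqref{comm},
\[
|\pair{(D^2-H-\deg)u,u}|\le\gamma\pair{(1+H)u,u},\qquad\gamma=C(h+m/k).
\]
Hence $D^2\ge1-2\gamma$ on odd forms. On even forms the spectrum of $D^2$ then lies in $\{0\}\cup[1-2\gamma,\infty)$, and the dimension of the kernel is the index. By min-max, for small $\gamma$, that many eigenvalues of $H+\deg$ are below $\frac14$ and all others are above $\frac34$. The small ones occur in degree zero.
\end{proof}

The curvature of $E_m$ is $O(m)$, and $c_1(E_m)=\frac mn\operatorname{rank}(E_m)\,c_1(X)$. With $c_k=(k/2\pi)^n\vol(X)$ we obtain
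\begin{equation}\label{dim}
n_{m,k}=c_k\binom{m+n-1}{n-1}\Bigl(1+\frac{(n+1)\kappa}2\,\frac mk+O\Bigl(\frac1k+\frac{m^2}{k^2}\Bigr)\Bigr).
\end{equation}

\section{Ladder operators on the frame bundle}

\subsection{The algebra}
By a \emph{coefficient} we mean a component of a smooth tensor field on $X$, viewed as a function on $F$. We form words from the following letters, and add up the three gradings over a word.
\[
\begin{array}{l|ccccc}
&a_i^*&a_i&h&\sigma_{qp}&\text{coefficient}\\\hline
\text{weight}&1&1&-1&0&0\\
\text{order}&0&0&1&2&0\\
\text{charge}&1&-1&0&0&0
\end{array}
\]
Let $\cA^d_r$ be the span, with scalars independent of $k$, of the words of order at least $r$ and weight in $\{d,d-2,d-4,\dots\}$. Checking on pairs of letters, we find
\begin{equation}\label{filt}
\cA^d_r\cA^{d'}_{r'}\subset\cA^{d+d'}_{r+r'},\qquad[\cA^d_r,\cA^{d'}_{r'}]\subset\cA^{d+d'-2}_{r+r'}.
\end{equation}
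Fix a large integer $N$. We write $Y\equiv Y'$ if $Y-Y'\in\cA^d_N$, where $d$ is the weight assigned to both sides by \eqref{filt}.

Set $\tau_i=a_j^*T_{ijl}a_l^*$. Then \eqref{comm} gives the exact formula
\begin{equation}\label{aH}
[a_i,H]=a_i+h\tau_i+\Theta_{ij}a_j+a_j^*\Theta'_{ij}.
\end{equation}
Also $[H,\sigma_{qp}]=0$, and $[H,f]\in\cA^0_1$ for a coefficient $f$. So on $\cA^d_r/\cA^d_{r+1}$, $\ad H$ multiplies each word by its charge. It follows that on $\cA^d_0/\cA^d_N$, $\ad H$ is annihilated by a polynomial with integer roots.

We can therefore decompose $Y\equiv\sum_jY^{[j]}$ into generalized eigenvectors, where $Y^{[j]}$ is a polynomial in $\ad H$ applied to $Y$. Call $Y$ \emph{pure of charge $j$} if $Y\equiv Y^{[j]}$. Charges of pure elements add under products and change sign under adjoints. For $Y\in\cA^d_r$ with $r<N$ we have three rules:
\begin{enumerate}
\item[(P1)] Modulo $\cA^d_{r+1}$, $Y^{[j]}$ is the sum of the words of order $r$ and charge $j$ in $Y$.
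\item[(P2)] If $Y$ is pure of charge $j$, then $(\ad H-j)Y\in\cA^d_{r+1}$.
\item[(P3)] If $Y$ is pure of charge $j$ and $j+d+r$ is odd, then $Y\in\cA^d_{r+1}$.
\end{enumerate}
The last holds because the weight, order and charge of a word have even sum.

We will use an algebraic form of Taylor's formula. Suppose that operators $\xi_\mu,\eta_\mu$ on a vector space satisfy $[\xi_\mu,\xi_\nu]=[\eta_\mu,\eta_\nu]=0$ and $[\eta_\mu,\xi_\nu]=\delta_{\mu\nu}$, with each $\eta_\mu$ locally nilpotent. Then the space is $\bbC[\xi]\otimes\bigcap\ker\eta_\mu$, with $\eta_\mu=\del/\del\xi_\mu$. The projection onto the constant term is $\sum(-\xi)^\alpha\eta^\alpha/\alpha!$.

This applies to $\cG_r=\bigoplus_d\cA^d_r/\cA^d_{r+1}$, with
\begin{equation}\label{wickops}
\xi:\ Y\mapsto a_i^*Y,\ Ya_i,\qquad\eta:\ Y\mapsto[a_i,Y],\ [Y,a_i^*].
\end{equation}
The $\eta$'s are locally nilpotent because they lower $d$, and the summands with $d<-r$ vanish. Each element of $\cG_r$ thus has a unique \emph{Wick expansion} $\sum a^{*\alpha}c_{\alpha\beta}a^\beta$, in which the $c_{\alpha\beta}$ commute with all $a_i,a_i^*$.

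\subsection{Canonical relations}
Put $b_i=a_i+\frac h3\tau_i$. From \eqref{aH} and its adjoint,
\[
[\tau_i,H]=-2\tau_i-hT_{ijl}(\tau_j^*a_l^*+a_j^*\tau_l^*)+a_j^*[T_{ijl},H]a_l^*\mod\cA^2_2 .
\]
Consequently, modulo $\cA^1_3$ and words of order $2$ with charge $1$ or $3$,
\begin{equation}\label{bH}
[b_i,H]=b_i+C_i,\qquad C_i=\Theta_{ij}a_j-\frac{h^2}3T_{ijl}(\tau_j^*a_l^*+a_j^*\tau_l^*).
\end{equation}
In particular $(\ad H+1)b_i\in\cA^1_2$, so $b_i^{[-1]}-b_i\in\cA^1_2$.

\begin{lemma}\label{darboux}
There are $B_i\in b_i+\cA^1_2$, pure of charge $-1$ and transforming under $U(n)$ like $a_i$, such that $[B_i,B_j]\equiv0$ and $[B_i,B_j^*]\equiv\delta_{ij}$.
\end{lemma}

\begin{proof}
Start from $B_i=b_i^{[-1]}$, and write $B_{n+i}=B_i^*$, $a_{n+i}=a_i^*$. Let $\Gamma_{\mu\nu}$ be $[B_\mu,B_\nu]$ minus its desired constant value. It lies in $\cA^0_1$ and is pure of even charge, so it lies in $\cA^0_2$ by (P3).

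Suppose that all $\Gamma_{\mu\nu}\in\cA^0_r$, where $2\le r<N$. By the Jacobi identity, the cyclic sum of $[a_\lambda,\Gamma_{\mu\nu}]$ vanishes in $\cG_r$. There the $\ad a_\mu$ are, up to sign, the $2n$ partial derivatives. The polynomial Poincar\'e lemma gives $Y_\mu\in\cA^1_r$ with
\[
[a_\mu,Y_\nu]+[Y_\mu,a_\nu]=-\Gamma_{\mu\nu}\mod\cA^0_{r+1}.
\]
This linear system is compatible with adjoints, with $U(n)$, and with the charge decomposition. After averaging and taking pure components, we may assume that $Y_{n+i}=Y_i^*$ and that $Y_i$ is equivariant and pure of charge $-1$. Replacing $B_i$ by $B_i+Y_i$ moves the errors into $\cA^0_{r+1}$.
\end{proof}

With $B$ in place of $a$ in \eqref{wickops}, Taylor's formula now applies to $\bigoplus_d\cA^d_r/\cA^d_N$. Every $Y\in\cA^d_r$ has an expansion
\begin{equation}\label{wick}
Y\equiv\sum B^{*\alpha}c_{\alpha\beta}B^\beta,\qquad c_{\alpha\beta}\in\cA^{d-|\alpha|-|\beta|}_r,\qquad[B_\mu,c_{\alpha\beta}]\equiv0 .
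\end{equation}
Let $\cN=B_i^*B_i$, so that $H-\cN\in\cA^2_1$.

Each $c_{\alpha\beta}$ is pure of charge zero. Indeed, its component $c$ of charge $j$ also commutes with the $B_\mu$. Modulo higher order we then have $jc=[H,c]=[\cN,c]=0$, so $c\equiv0$ if $j\ne0$. Hence if $Y$ is pure of charge zero, only terms with $|\alpha|=|\beta|$ occur in \eqref{wick}.

For a coefficient $f$, let $\hat f$ be the constant term $c_{00}$ of its expansion \eqref{wick}. Since $f$ is its own Wick expansion in $\cG_0$, we have $\hat f-f\in\cA^0_1$.

\subsection{The Laplacian in the new variables}
Write \eqref{qdef} in normal order:
\[
q_m=K_{i\bar jp\bar q}z_jz_q\del_i\del_p+2K_{j\bar ip\bar j}z_i\del_p+\tfrac13|T|^2=\sum q_{\alpha\beta}z^\alpha\del^\beta .
\]
The coefficients $q_{\alpha\beta}$ do not depend on $m$.

\begin{proposition}\label{normal}
There are $Y_{pq}\in\cA^2_0$, and $\cR\in\cA^2_4$ pure of charge zero, such that
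\[
H=\cN+\frac{h^2}2\sum\hat q_{\alpha\beta}B^{*\alpha}B^\beta+Y_{pq}\sigma_{qp}+\cR .
\]
\end{proposition}

\begin{proof}
The difference $V=H-\cN$ is pure of charge zero, so $V\in\cA^2_2$ by (P3). We compute its class in $\cG_2$.

Take the component of charge $-1$ in \eqref{bH}, and apply (P2) to $B_i-b_i^{[-1]}$. This gives $[B_i,H]=B_i+C_i$ modulo $\cA^1_3$. Since $[B_i,\cN]\equiv B_i$, we get $[a_i,V]=C_i$ in $\cG_2$. Modulo higher order we have $[\tau_j^*,a_l^*]=2\bar S_{jlp}a_p$, $T_{ijl}a_i^*a_l^*=-\tau_j$ and $T_{ijl}a_i^*a_j^*=0$. Therefore
\begin{equation}\label{euler}
a_i^*[a_i,V]=a_i^*\tilde\Theta_{ij}a_j+h^2\bigl(\tfrac13\tau_j\tau_j^*-\mathbf R\bigr)-\tfrac23h^2T_{ijl}\bar S_{jlp}a_i^*a_p,
\end{equation}
where
\[
\tilde\Theta_{ij}=R_{j\bar ip\bar q}(\sigma_{qp}+h^2a_q^*a_p),\qquad\mathbf R=R_{j\bar ip\bar q}a_i^*a_q^*a_pa_j .
\]
By \eqref{comm}, $\tilde\Theta_{ij}$ commutes with the $a_\mu$ in $\cG_2$, so \eqref{euler} is a Wick expansion. The operator $a_i^*[a_i,\cdot\,]$ multiplies the term $a^{*\alpha}c\,a^\beta$ by $|\alpha|$. Thus, apart from its constant term $c_{00}$, $V$ is obtained by halving the quartic term of \eqref{euler}. Using $\Theta_{ij}a_j=a_j\Theta_{ij}+h^2R_{j\bar ip\bar j}a_p$, we find
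\[
V=a_i^*a_j\Theta_{ij}+\frac{h^2}2\bigl(\mathbf R+\tfrac13\tau_j\tau_j^*\bigr)+h^2\bigl(R_{j\bar ip\bar j}-\tfrac23T_{ijl}\bar S_{jlp}\bigr)a_i^*a_p+c_{00}.
\]

To find $c_{00}$, write $B_i=b_i+Y_i$ with $Y_i\in\cA^1_2$. In $\cG_2$,
\[
-V=\frac h3(a_i^*\tau_i+\tau_i^*a_i)+\frac{h^2}9\tau_i^*\tau_i+a_i^*Y_i+Y_i^*a_i .
\]
The last two terms have no constant term, and that of $\tau_i^*\tau_i$ is $2|S|^2=\frac32|T|^2$. Also
\[
h\,a_i^*\tau_i=\frac h2[a_i^*,a_j^*]T_{ijl}a_l^*=-\frac{h^2}2\bar T_{ijr}T_{ijl}\,a_ra_l^*,
\]
which has constant term $-\frac{h^2}2|T|^2$. Hence $c_{00}=(\frac13-\frac16)h^2|T|^2=\frac16h^2|T|^2$.

By Lemma \ref{curv}, these formulas say that $V=a_i^*a_j\Theta_{ij}+\frac{h^2}2\sum q_{\alpha\beta}a^{*\alpha}a^\beta$ in $\cG_2$. Take $Y_{pq}=B_i^*B_j\hat R_{j\bar ip\bar q}$. The remainder $\cR$ then lies in $\cA^2_3$ and is pure of charge zero, so it lies in $\cA^2_4$ by (P3).
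\end{proof}

\subsection{Estimates}
From now on, all vectors lie in a finite sum of isotypic components of the diagonal $U(n)$ action, independent of $k$. Each letter maps such a sum into another one, and operator norms are taken on these sums. There $\norm{\sigma_{qp}u}\le Ch^2\norm{(\bfm+1)u}$. For bounded $\bfm$ the operator $H$ is an elliptic system on $X$, so its spectral subspaces for bounded intervals are finite dimensional and consist of smooth sections.

\begin{lemma}\label{apriori}
Let $u$ lie in the joint spectral subspace $\{H\le t,\ \bfm\le t'\}$, where $t\ge1$ and $1\le t'\le k$. A product $w$ of $l$ letters $a_\mu$ satisfies $\norm{wu}\le C_lt^{l/2}\norm u$. If $t\le t'$ and $Y\in\cA^d_r$, then
\begin{equation}\label{size}
\norm{Yu}\le C_Y\,t^{d/2}(t'/k)^{r/2}\norm u .
\end{equation}
\end{lemma}

\begin{proof}
Let $x_l$ be the largest norm, on this subspace, of a product of at most $l$ letters $a_\mu$. If $w$ is such a product, \eqref{comm} gives
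\[
\sum_\mu\norm{a_\mu wu}^2\le2\pair{Hwu,wu}+C\norm{wu}^2 .
\]
Now $Hwu=wHu+[H,w]u$, and $[H,w]$ is a sum of products of at most $l+1$ letters $a_\mu$, with bounded factors on the left. So $x_{l+1}^2\le Cx_l(tx_l+x_{l+1})$, whence $x_{l+1}\le Ct^{1/2}x_l$.

For \eqref{size}, commute the $a_\mu$ to the right in each word. A word with $l$ letters $a_\mu$, $i$ letters $h$ and $j$ letters $\sigma$ then has norm at most $Ct^{(l-i)/2}(t/k)^{i/2}(t'/k)^j$.
\end{proof}

We now admit $z_i$ and $\del_i$ as letters of weight $1$, order $0$, and charges $1$ and $-1$. The rules (P1)--(P3) persist with $\tilde H=H+\bfm$ in place of $H$, and \eqref{size} persists when $t=t'$.

Fix $0<\delta\le\frac12$ and put
\[
M=8k^{1-\delta},\qquad P_t=1_{[0,t]}(\tilde H),\qquad P=P_{5M}.
\]
The sign $\approx$ will mean equality up to $O(k^{c-\delta N/2})$, with $c$ independent of $N$. We will repeatedly use the elementary inequality
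\begin{equation}\label{syl}
\norm{A'Z-ZA}\ge\gamma\norm Z\qquad\text{if }0\le A\le t\text{ and }A'\ge t+\gamma .
\end{equation}

Since $\ad\tilde H$ preserves $\cA^d_0$, applying \eqref{syl} $N$ times with $\gamma=M$ gives $(1-P_{t+M})YP_t\approx0$ for $Y\in\cA^d_0$ and $t\le5M$. The norms of $YP$ and $PY$ are $O(M^{d/2})$. For two such elements it follows that
\begin{equation}\label{cut}
\begin{split}
YPY'P_{2M}&\approx YP_{3M}Y'P_{2M}\approx PYP_{3M}Y'P_{2M}\\
&\approx PYY'P_{2M}\approx YY'P_{2M}.
\end{split}
\end{equation}

\begin{lemma}\label{vacuum}
On $\{\bfm\le5M\}$ we have $B_i\Pi\approx0$, and $\Pi\hat f\Pi\approx\Pi f\Pi$ for each coefficient $f$. Conversely, if $u=Pu$ is a unit vector with $B_iu\approx0$ for all $i\le n$, then $u\approx\Pi u$.
\end{lemma}

\begin{proof}
Apply \eqref{syl} with $A'=H+1$ and $A=H\Pi$. This gives $\norm{B_i\Pi}\le2^N\norm{(\ad H+1)^N(B_i)\Pi}$, which is $\approx0$ by (P2) and \eqref{size}. In the expansion \eqref{wick} of $f$, every term other than $\hat f$ ends with some $B_i$ or begins with some $B_i^*$. So $\Pi\hat f\Pi\approx\Pi f\Pi$.

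For the converse let $v=(1-\Pi)u$, so that $B_iv\approx0$. Decompose $v$ dyadically with respect to $H$ and apply \eqref{size}:
\[
\sum_i\norm{(a_i-B_i)v}^2\le Ck^{-\delta}\log k\;\pair{(1+H)v,v}.
\]
Since $\pair{(1+H)v,v}\le3\sum\norm{a_iv}^2$, we conclude that $\norm v^2\le C\sum\norm{B_iv}^2$ for large $k$.
\end{proof}

\subsection{Quasimodes}
Let $\cH=\bigoplus_{m\le M-1}\cH_{m,k}$. We now turn its elements into sections of $\Lk$.

\begin{proposition}\label{quasi}
For large $k$ there is an isometry $W:\cH\to L^2(X,\Lk)$, with $PW=W$, such that
\[
W^*\cD_kW\approx\bigoplus_m\bigl(2mk+\Pi q_m\Pi+\cR_m\bigr),\qquad\norm{\cR_m}\le C\frac{(m+1)^3}k,
\]
and $(1-WW^*)P_{M/4}\approx0$ on $L^2(X,\Lk)$.
\end{proposition}

\begin{proof}
The element $G=B_i^*\del_i-z_iB_i\in\cA^2_0$ is skew-symmetric, $U(n)$-invariant, and pure of charge zero. Define unitary operators
\[
U_s=\exp(sPGP)\quad(|s|\le\pi/2),\qquad U=U_{\pi/2}.
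\]

\emph{Localization.} By (P2) and \eqref{size}, $\norm{(\ad\tilde H)^j(PGP)}\le CM(M/k)^{j/2}$ for $j\le N$. Duhamel's formula expresses $(\ad\tilde H)^NU_s$ through products of unitaries and at most $N$ such commutators, whose indices $j$ add up to $N$. So its norm is at most $CM^N(M/k)^{N/2}$. By \eqref{syl},
\begin{equation}\label{loc}
(1-P_{2t})U_sP_t\approx0\qquad(M/4\le t\le M).
\end{equation}

\emph{Exchange of variables.} Suppose that $Y_s$ is a trigonometric polynomial in $s$ with values in $\cA^d_0$, and that $\frac d{ds}Y_s\equiv[G,Y_s]$. By \eqref{loc} and \eqref{cut}, $\frac d{ds}(U_{-s}Y_sU_s)P_M\approx0$. Hence $Y_sU_sP_M\approx U_sY_0P_M$. By Lemma \ref{darboux}, this applies to
\[
z_i\cos s+B_i^*\sin s,\qquad\del_i\cos s+B_i\sin s,\qquad B_i\cos s-\del_i\sin s,
\]
to the elements $c$ occurring in \eqref{wick}, and to products of these of total weight $d$. On the range of $P_M$ we obtain
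\begin{equation}\label{swap}
\begin{gathered}
cB^{*\alpha}B^\beta U\approx Ucz^\alpha\del^\beta,\\
\del_iU\approx-UB_i,\qquad B_iU^{-1}\approx-U^{-1}\del_i .
\end{gathered}
\end{equation}

\emph{The isometry.} Let $v\in\cH$ be a unit vector. Then $Uv$ is invariant, and $\del_iUv\approx0$ by \eqref{swap} and Lemma \ref{vacuum}. Thus $Uv\approx\pi_0Uv$, where $\pi_0$ is the projection onto $\{\bfm=0\}$. Let $W$ be the isometric factor in the polar decomposition of $\pi_0U|_\cH$. It takes values in $L^2(X,\Lk)$, and $W\approx U|_\cH$.

Conversely, let $u=P_{M/4}u$ be a unit vector in $L^2(X,\Lk)$. Since $\del_iu=0$, we have $B_iU^{-1}u\approx0$. By Lemma \ref{vacuum} and \eqref{loc}, $U^{-1}u\approx\Pi P_{M/2}U^{-1}u\in\cH$. So $u\approx WW^*u$.

\emph{The operator.} Apply Proposition \ref{normal} to $Uv$, $v\in\cH$. By invariance $\sigma_{qp}Uv=h^2z_q\del_pUv\approx0$, and this vector lies in the range of $P$. So the term $Y_{pq}\sigma_{qp}$ drops out. Expand $\cR\equiv\sum c_{\alpha\beta}B^{*\alpha}B^\beta$, with $|\alpha|=|\beta|$, and set $\cR'=\sum c_{\alpha\beta}z^\alpha\del^\beta\in\cA^2_4$. By \eqref{swap},
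\[
HUv\approx U\Bigl(\bfm+\frac{h^2}2\sum\hat q_{\alpha\beta}z^\alpha\del^\beta+\cR'\Bigr)v .
\]
The operator in parentheses commutes with $\bfm$. By Lemma \ref{vacuum}, the compression of its middle term to $\cH_{m,k}$ is $\approx\frac{h^2}2\Pi q_m\Pi$. By \eqref{size} with $t=t'=m+1$, the norm of $\cR'$ on $\cH_{m,k}$ is $O((m+1)^3/k^2)$. Multiplying by $2k$ finishes the proof.
\end{proof}

\section{Spectral density functions}

\subsection{Traces}
Throughout this subsection $m\le2\varepsilon k$. We first estimate the kernel of $\Pi$ by means of peak sections, in the manner of \cite{Ti}.

\begin{lemma}\label{trace}
For every continuous section $\phi$ of $\operatorname{End}E_m$,
\[
\Bigl|\frac{\Tr\Pi\phi\Pi}{n_{m,k}}-\pair{\tr\phi}_X\Bigr|\le C\,\frac{m+1}k\,\sup\norm\phi .
\]
\end{lemma}

\begin{proof}
Take normal coordinates $x$ at a point $x_0$ and set $y=x/h$. Trivialize all bundles by radial parallel transport. The connection form of $E_m$ is then $O(m|x|)$, and
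\[
h\nabla_{\bar e_i}=a_i^0+ha_i^1+O((m+1)/k).
\]
Here $a_i^0$ is the flat model operator, which is odd under $y\mapsto-y$, and $a_i^1$ is an even scalar operator with polynomial coefficients. The coefficients of the remainder and their derivatives are bounded by $(m+1)/k$ times polynomials in $y$. Accordingly $H=H_0+hH_1+O((m+1)/k)$.

The Gaussian $\psi_0=e^{-|y|^2/4}$ is killed by the $a_i^0$. So $H_1\psi_0=(a_i^0)^*a_i^1\psi_0$ is an odd polynomial times $\psi_0$, and it is orthogonal to $\ker H_0$. Since $H_0$ does not raise the degree of such polynomials, we can solve $H_0\psi_1=-H_1\psi_0$ with $\psi_1$ of the same form. For a unit vector $v\in(E_m)_{x_0}$, cut off $(k/2\pi)^{n/2}(\psi_0+h\psi_1)v$ outside a fixed neighborhood of $x_0$. The resulting section $\psi$ satisfies
\[
\psi(x_0)=(k/2\pi)^{n/2}v,\quad\norm\psi=1+O(1/k),\quad\norm{H^j\psi}\le C_j\frac{m+1}k\quad(j\ge1).
\]

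The Sobolev inequality on the ball $|y|\le1$ has a constant independent of the rank. Together with Lemma \ref{apriori}, summed dyadically, it gives
\[
|(1-\Pi)\psi(x_0)|\le Ck^{n/2}\norm{(1+H)^{n+1}(1-\Pi)\psi}\le Ck^{n/2}\frac{m+1}k .
\]
Since $|\pair{\Pi\psi(x_0),v}|^2\le\pair{\Pi(x_0,x_0)v,v}\norm\psi^2$, it follows that
\[
\Pi(x_0,x_0)\ge(k/2\pi)^n\bigl(1-C(m+1)/k\bigr).
\]
The difference of the two sides is a positive endomorphism. By \eqref{dim}, the integral of its trace is $O(n_{m,k}(m+1)/k)$. This implies the lemma.
\end{proof}

Put $\tilde q=q_m/(m+1)^2$ and $\tilde\mu_{m,j}=\mu_{m,j}/(m+1)^2$. The section $\tilde q$ and its covariant derivatives are bounded uniformly in $m$. We may therefore take all test functions to be supported in a fixed interval.

\begin{lemma}\label{szego}
For smooth $f$,
\begin{align}
\frac1{n_{m,k}}\sum_jf(\tilde\mu_{m,j})&=\pair{\tr f(\tilde q)}_X+O\Bigl(\frac{m+1}k\norm f_{C^0}+\frac1k\norm f_{C^3}\Bigr),\label{sz1}\\
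\pair{\tr f(\tilde q)}_X&=\pair{f\circ K}_{SX}+O\bigl((m+1)^{-1/2}\norm f_{C^1}\bigr).\label{sz2}
\end{align}
\end{lemma}

\begin{proof}
We have $\norm{[H,\tilde q]\Pi}\le Ch$ by Lemma \ref{apriori}. So $\norm{[\Pi,\tilde q]}\le Ch$ by Lemma \ref{gap} and \eqref{syl}. Then $\norm{(1-\Pi)e^{it\tilde q}\Pi}\le Ch|t|$, and Duhamel's formula gives
\[
\norm{\Pi e^{it\tilde q}\Pi-e^{it\Pi\tilde q\Pi}\Pi}\le Ct^2/k .
\]
Integrating against the Fourier transform of $f$ and using Lemma \ref{trace}, we obtain \eqref{sz1}.

For a unit vector $v\in T^{1,0}X$, let $\zeta=v^m/\sqrt{m!}$ and $u=(v+\bar v)/\sqrt2$. In a frame with $e_1=v$, formula \eqref{qdef} shows that $\norm{(\tilde q-K(u))\zeta}\le C(m+1)^{-1/2}$. By Schur's lemma, $\tr f(\tilde q)$ is the mean of $\pair{f(\tilde q)\zeta,\zeta}$ over $v$. This gives \eqref{sz2}.
\end{proof}

\subsection{Proof of the estimates in Theorem \ref{main}}
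Since \eqref{dens} follows from \eqref{eig} and \eqref{sz1}, it suffices to prove \eqref{eig}. Take $\varepsilon$ so small that $|\mu_{m,j}|\le(m+1)k/10$ for $m\le2\varepsilon k$ and large $k$.

\emph{The levels $m\le k^{9/10}$.} Use Proposition \ref{quasi} with $\delta=\frac1{10}$, and with $N$ so large that the errors denoted by $\approx$ are $O(k^{-4})$. We may take each $\cR_m$ hermitian. By min-max, the eigenvalues of $\cD_k$ up to $kM/2$ agree, rank by rank, with those of $W^*\cD_kW$ up to $O(1/k)$.

The latter can be paired with the numbers $\nu=2mk+\mu_{m,j}$, $m\le M-1$, with errors at most $\varphi(\nu)=C(k+\nu)^3/k^4$. In this range the functions $\nu\pm\varphi(\nu)$ are increasing, so the same bound holds when both lists are arranged in increasing order. The levels above $M-1$ do not affect the ranks of the entries with $m\le M/8=k^{9/10}$. This proves \eqref{eig} for these entries.

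\emph{The levels $k^{9/10}\le m\le\varepsilon k$.} Let $\frac12k^{9/10}\le\Lambda\le\frac32\varepsilon k$ and $\theta=\Lambda/k$. Note that $\Lambda^{-1/4}=O(\theta^2)$. We claim that in each of the two lists, the number of entries not exceeding $2k\Lambda$ is
\begin{equation}\label{weyl}
c_k\frac{\Lambda^n}{n!}\bigl(1+O(\theta^2)\bigr).
\end{equation}
Entries of equal rank near $2k\Lambda$ then differ by $O(k\Lambda\theta^2)=O(\Lambda^3/k)$, which is \eqref{eig}.

For $\cD_k$, \eqref{weyl} is Weyl's law. Subdivide a smooth cubulation of $X$ into cells of size $k^{-1/2}$, and use Dirichlet-Neumann bracketing. On each cell, $\Lk$ has a connection form of size $O(k^{1/2})$. Discarding this form and freezing the metric changes energies of size $k\Lambda$ by a factor $1+O(\Lambda^{-1/2})$. After rescaling, we must count eigenvalues up to about $2\Lambda$ on a compact family of parallelepipeds. For both boundary conditions, Courant's estimate (see \cite{NS}) gives the Weyl term with relative error $O(\Lambda^{-1/2}\log\Lambda)$. Summing over the cells yields \eqref{weyl}.

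For the second list we count the solutions of
\[
m+\frac{(m+1)^2}{2k}\tilde\mu_{m,j}\le\Lambda .
\]
This condition is equivalent to $m\le\Lambda$ except in a window $|m-\Lambda|\le C\theta\Lambda$. In the window,
\[
\frac{(m+1)^2}{2k}=\frac{\theta\Lambda}2\bigl(1+O(\theta)\bigr),\qquad n_{m,k}=c_k\frac{\Lambda^{n-1}}{(n-1)!}\bigl(1+O(\theta)\bigr).
\]
Apply Lemma \ref{szego} to step functions smoothed at scale $\theta$; all the errors are $O(\theta)$. So, up to $O(\theta)$, the fraction $p_m$ of level $m$ that is counted lies between the normalized measures of the two sets
\[
\{u\in SX:\ m+\tfrac12\theta\Lambda K(u)\le\Lambda\pm C\theta^2\Lambda\}.
\]
Summing over the window and using $\pair K_{SX}=\kappa$, we get
\[
\sum_m(p_m-1_{m\le\Lambda})=-\tfrac12\kappa\theta\Lambda+O(\theta^2\Lambda).
\]
The count is therefore
\[
\sum_{m\le\Lambda}n_{m,k}-c_k\frac{\Lambda^n}{n!}\Bigl(\frac n2\kappa\theta+O(\theta^2)\Bigr).
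\]
By \eqref{dim}, the first sum is $c_k\frac{\Lambda^n}{n!}(1+\frac n2\kappa\theta+O(\theta^2))$. The terms linear in $\theta$ cancel, and \eqref{weyl} follows. \qed

\subsection{The corollaries}
Corollary \ref{high} follows from \eqref{dens} and \eqref{sz2}.

For Corollary \ref{rigid}, note that if $K$ is a constant $c$ on a unit sphere, then $K_{i\bar jp\bar q}=\frac c2(\delta_{ij}\delta_{pq}+\delta_{iq}\delta_{pj})$, and the first term of \eqref{qdef} is $c\,m(m+n)$. In general, averaging $K$ over $U(n)$ does not change $\tr q_m$. By Lemma \ref{curv},
\[
\pair{\tr q_m}_X=m(m+n)\kappa+\tfrac1{24}\pair{|\nabla J|^2}_X,
\]
which gives the first statement.

By Theorem \ref{main}, the shifted cluster shrinks to $m(m+n)\kappa$ exactly when $q_m$ is identically equal to this scalar. The last formula then forces $\nabla J=0$. Since $q_0=0$ and $q_1=2\Ric$ on a K\"ahler manifold, this settles the cases $m=0,1$.

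For $m\ge2$, the quantity $\pair{q_m\zeta,\zeta}=m(m-1)K(u)+2m\Ric(u,u)$ must be constant. So at each point $K=c+\phi$, with $\phi$ a traceless hermitian form. Contraction gives $\Ric=\frac{n+1}2c+\frac{n+2}4\phi$. Hence $\phi=0$ and $c=\kappa$. The converse was noted above. \qed

\subsection{Sharpness}
The following example proves the last assertion of Theorem \ref{main}.

\begin{proposition}
There is a metric on the $2$-torus such that, for infinitely many $m$,
\[
\liminf_{k\to\infty}\ k\max_j|\lambda_{m,j}-2mk-\mu_{m,j}|\ge m^3/2 .
\]
\end{proposition}

\begin{proof}
Take $x\in\bbR/\bbZ$, $y\in\bbR/2\pi\bbZ$, $\omega=dx\wedge dy$ and $g=dx^2/w+w\,dy^2$. Here $w(x)>0$ is periodic, and the curvature is $K=-w''/2$. For $\gamma=1,2$, choose $w$ equal to $1-x^2+\gamma x^4$ near $0$, with $K<1$ for $x\ne0$.

Fourier series in $y$ split $\Delta_k$ into the operators
\[
-\del_xw\del_x+k^2(x-\xi)^2/w\quad\text{on }L^2(\bbR),\qquad\xi\in k^{-1}\bbZ/\bbZ .
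\]
Each has a single nondegenerate well. By the harmonic approximation \cite[Ch.~4]{DS}, its $m$-th eigenvalue has an expansion in powers of $1/k$, uniform in $\xi$. The coefficients are given by Rayleigh-Schr\"odinger perturbation theory from the Taylor series of $w$ at $\xi$:
\[
(2m+1)k+m(m+1)K(\xi)+e_\gamma(m,\xi)/k+O(k^{-2}).
\]
For $m\ge1$ the maximum over $\xi$ is attained at points tending to $0$. Hence
\[
\max_j\lambda_{m,j}=2mk+m(m+1)+e_\gamma(m,0)/k+o(1/k).
\]

At $\xi=0$, after rescaling $x$ by $\sqrt k$, the parameter $\gamma$ first enters through the term $\gamma k^{-1}(-\del_xx^4\del_x-x^6)$. So $e_2(m,0)-e_1(m,0)$ is the expectation of $-\del_xx^4\del_x-x^6$ in the $m$-th Hermite function. This equals
\[
(\tfrac1{16}-\tfrac5{16})(2m)^3+O(m^2)=-2m^3+O(m^2).
\]
For one of the two metrics, therefore, $|e_\gamma(m,0)|\ge\frac34m^3$ for infinitely many $m$.

On the other hand, multiply the ground state for $\xi=0$ by the $m$-th power of the holomorphic vector field $\del_y^{1,0}$. The product lies in $\cH_{m,k}$, and its mass has density proportional to $w^m\exp(-2k\int_0^xt\,dt/w(t))$. Using it as a test vector for $\Pi K\Pi$ gives
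\[
m(m+1)(1-C/k)\le\max_j\mu_{m,j}\le m(m+1)
\]
for $k\ge k_0(m)$, with $C$ independent of $m$. Comparing the two maxima proves the proposition.
\end{proof}

\end{document}
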